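\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\exEnd}{\hfill$\diamondsuit$}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Mon}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\Bend}{\operatorname{Bend}}
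\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\vspan}{\operatorname{span}}

\title[Primes modulo an arbitrary congruence]{Primes modulo an arbitrary congruence, and a strong Nullstellensatz for tropical ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedenberg and Mincheva showed that, on a toric semiring, the primes containing a congruence with a finite tropical basis are given by the flags of cones in its variety. We remove the finiteness hypothesis. Tangent flags take the place of contained flags, and we determine exactly when the flags tangent to the variety give all the primes. For the bend congruence of any tropical ideal $I$, realizable or not, we show that the primes are given by the flags in the closed cone over $V(I)$. We also prove the following. (1) Tropical ideals satisfy the strong Nullstellensatz in its classical form: $f$ vanishes on $V(I)$ if and only if a power of $f$ lies in $I$. (2) There is a necessary and sufficient geometric criterion for the ideal-kernels of the minimal primes over any congruence. (3) The minimal primes over $\Bend(I)$ all have trivial ideal-kernel exactly when $V(I)$ is the closure of its torus part. This confirms a conjecture of Friedenberg and Mincheva.
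\end{abstract}

\maketitle

\section{Introduction}

The algebraic approach to tropical geometry studies a tropical variety through a quotient of a semiring of tropical polynomials. In the absence of subtraction one takes quotients by congruences, and the prime congruences of Jo\'o and Mincheva \cite{JM18} play the role of prime ideals. The central examples are the bend congruences \cite{GG16} of tropical ideals \cite{MR18}.

Let $S$ be a sub-semifield of the tropical semifield $\T$ and let $\Mon$ be the toric monoid of a cone $\sigma$. Friedenberg and Mincheva attach to a congruence $E$ on $S[\Mon]$ a variety $\wt V(E)\subseteq\R_{\geq0}\times N_\R(\sigma)$. Their main theorem \cite[Theorem 1.1]{FM26a} says that, \emph{if $E$ has a finite tropical basis}, then a prime contains $E$ exactly when it is defined by a flag of cones contained in $\wt V(E)$. From it they derive a Nullstellensatz for congruences and a sufficient condition for the minimal primes over $E$ to have trivial ideal-kernel.

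Their work leaves three questions. What replaces the theorem when there is no finite tropical basis, where it is false as stated \cite[Remark 3.4]{FM26a}? Can the primes over the bend congruence of a non-realizable tropical ideal $I$ be read from the ordinary variety $V(I)$ \cite[Remark 5.17]{FM26a}? Is there a strong Nullstellensatz for the tropical ideals themselves \cite[Section 1]{FM26a}? We answer all three.

\subsection{Results}
For $X\subseteq\R_{\geq0}\times N_\R(\sigma)$, let $\EE(X)$ be the congruence consisting of the pairs that agree on $X$. One always has $\sqrt E\subseteq\EE(\wt V(E))$. We say that $E$ \emph{has enough points} if equality holds. Congruences with a finite tropical basis have enough points, and so does $\EE(X)$ for every set $X$, however far from polyhedral.

Roughly, a flag is \emph{tangent} to $X$ if some sequence in $X$ approaches its first ray while following its successive cones; see Definition~\ref{def:tangent}. The sequence may come from another toric stratum.

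\begin{theorem}\label{thm:main}
Let $E$ be any congruence and let $P$ be a prime congruence on $S[\Mon]$.
\begin{enumerate}
\item $P$ is defined by a flag tangent to $\wt V(E)$ if and only if $\EE(\wt V(E))\subseteq P$. These are exactly the primes containing $E$ if and only if $E$ has enough points.
\item In all cases, $E\subseteq P$ if and only if $P$ is defined by a flag that is tangent to $\wt V(B)$ for every finite $B\subseteq E$.
\item $E$ has a finite tropical basis if and only if every prime containing $E$ is defined by a flag lying in a $\Gamma$-admissible cone inside $\wt V(E)$.
\end{enumerate}
\end{theorem}

Most of the work is in (1). It cannot be improved using only $\wt V(E)$, because $E$ and $\EE(\wt V(E))$ have the same variety. When $\wt V(E)$ is polyhedral, even with irrational slopes, ``tangent to'' can be replaced by ``contained in'' (Corollary~\ref{coro:polyhedral}), which recovers \cite[Theorem 1.1]{FM26a}. In general it cannot (Example~\ref{ex:disc}).

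For bend congruences we can identify the variety. Let $c(V(I))$ denote the closure of $\{(r,rx): r>0,\ x\in V(I)\}$.

\begin{theorem}\label{thm:bend}
Let $I\subseteq S[\Mon]$ be any tropical ideal. Then $\wt V(\Bend I)=c(V(I))$, and a prime contains $\Bend(I)$ if and only if it is defined by a flag contained in $c(V(I))$.
\end{theorem}

We deduce this from the following theorem.

\begin{theorem}[Strong Nullstellensatz for tropical ideals]\label{thm:null}
Let $I\subseteq S[\Mon]$ be a tropical ideal and let $f,g\in S[\Mon]$.
\begin{enumerate}
\item $f$ and $g$ agree on $V(I)$ if and only if $\big((f+g)^nf,\,(f+g)^ng\big)\in\Bend(I)$ for some $n\geq0$.
\item $f$ tropically vanishes on $V(I)$ if and only if $f^n\in I$ for some $n\geq1$.
\end{enumerate}
\end{theorem}

The Nullstellensatz of \cite[Theorem 1.2]{FM26a} requires agreement on all of $\wt V(\Bend I)$, and its multiplier is $(f+g)^n+h$ for an unspecified polynomial $h$. Part (1) needs only $V(I)$ and gives $h=0$. In part (2), the polynomial $f^n$ itself lies in $I$; we do not pass to functions.

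Next we determine the ideal-kernels of minimal primes. The ideal-kernel of a prime $P$ is recorded by a face $\tau_P$ of $\sigma$, and is trivial exactly when $\tau_P=0$. Write $O_\tau$ for the stratum $\R_{\geq0}\times N_\R/\tau$.

\begin{theorem}\label{thm:min}
Let $E$ be any congruence on $S[\Mon]$ and let $\tau\leq\sigma$. The following are equivalent.
\begin{enumerate}
\item No prime $P$ minimal over $E$ has $\tau_P=\tau$.
\item For each finite $B\subseteq E$ there is a finite $B'\subseteq E$ with $\wt V(B')\subseteq\cl\big(\wt V(B)\setminus O_\tau\big)$.
\end{enumerate}
If $E$ has enough points, they hold if and only if $\wt V(E)\setminus O_\tau$ is dense in $\wt V(E)$.
\end{theorem}

Thus Theorems 1.3 and 1.4 of \cite{FM26a} extend to all congruences with enough points, and become exact criteria (Corollary~\ref{coro:dense}). We also obtain the statement conjectured in \cite[Remark 5.17]{FM26a}, together with its converse.

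\begin{coro}\label{coro:conj}
Let $I\subseteq S[\Mon]$ be a tropical ideal. Every prime minimal over $\Bend(I)$ has trivial ideal-kernel if and only if $V(I)\cap N_\R$ is dense in $V(I)$. In that case $S[\Mon]/\sqrt{\Bend(I)}$ is cancellative. The density condition holds whenever $I$ is saturated, that is, whenever $\chi^uf\in I$ implies $f\in I$.
\end{coro}

\subsection{Context in the literature}
Prime congruences are described by matrices in \cite{JM18} and by flags in \cite{FM23} and \cite{Tan26}. For Laurent polynomial semirings, Mereta \cite{Mer26} realizes the primes over any proper congruence as the spectrum of a B\'ezout domain. He shows that this set of primes is open in the inverse topology exactly when there is a finite tropical basis. For the torus, Theorem~\ref{thm:main}(3) is a geometric form of that criterion.

Our notion of tangency adapts the Frenet frames of sequences used by Cabrer and Mundici \cite{CM15} and by Cabrer \cite{Cab14}, following \cite{BM14}, to study ideals of piecewise linear functions on compact subsets of $\R^n$. The idea of describing primes by such frames belongs to that literature. Here we must also deal with the toric boundary and with primes that have an ideal-kernel.

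Nullstellens\"atze for congruences appear in \cite{BE17}, \cite{JM18} and \cite{FM26a}. Shustin and Izhakian \cite{SI07} describe radicals of finitely generated ideals of tropical polynomial functions. For tropical ideals, Maclagan and Rinc\'on \cite{MR18} prove the weak Nullstellensatz, which is the case $f=1$ of Theorem~\ref{thm:null}(2), using \cite{GP18}. Our proof goes through a version of the determinant trick for integral dependence. Other semiring forms of integrality are compared in \cite{FM26b}.

For realizable ideals, the equality in Theorem~\ref{thm:bend} is derived from work of Gubler in \cite[Remark 5.16]{FM26a}. A corresponding statement for tropical ideals appears as \cite[Proposition 2.12]{MR22}, but \cite[Remark 5.17]{FM26a} reports a flaw in its proof. We do not use that proposition.

\section{Preliminaries}

We mostly keep the notation of \cite{FM26a}. The nonzero elements of $\T$ are written $t^a$ with $a\in\R$, so that $t^a+t^b=t^{\max(a,b)}$ and $t^at^b=t^{a+b}$. We set $\Gamma=\{a:t^a\in S\}$ and $\B=\{0,1\}$. Let $M$ and $N$ be dual lattices, let $\sigma\subseteq N_\R$ be a strongly convex rational polyhedral cone, and let $\Mon=\sigma^\vee\cap M$, where $\sigma^\vee$ consists of the linear forms that are nonpositive on $\sigma$.

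A \emph{term} is an element $t^a\chi^u$ of $S[\Mon]$; terms are nonzero. We write $f\leq g$ if $f+g=g$. For polynomials this is the coefficientwise order.

\subsection{Congruences}
A proper congruence $P$ is \emph{prime} if the quotient by $P$ is totally ordered and cancellative. We write $\leq_P$, $<_P$ and $\equiv_P$ for comparisons in the quotient. The intersection of a chain of primes is prime, so every prime over a congruence $E$ contains a minimal one. The \emph{radical} $\sqrt E$ is the intersection of the primes over $E$. By \cite[Theorem 3.9 and Proposition 5.2]{JM18},
\begin{equation}\label{eq:rad}
(f,g)\in\sqrt E\iff (ef,eg)\in E\ \text{ for some } e=(f+g)^k+h,\ k\geq0,\ h\in S[\Mon].
\end{equation}

\subsection{Tropical toric varieties}
Let $N_\R(\sigma)=\operatorname{Hom}(\Mon,\R\cup\{-\infty\})$, with the topology of pointwise convergence, and put $\A=\R_{\geq0}\times N_\R(\sigma)$. This is a metrizable topological monoid under addition, and positive reals act on it by scaling. A polynomial $f=\sum_{u\in\supp f}t^{a_u}\chi^u$ defines continuous functions
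\[\wt f(r,x)=\max_{u\in\supp f}\big(ra_u+\langle x,u\rangle\big),\qquad f(x)=\wt f(1,x).\]

For a face $\tau\leq\sigma$, a \emph{$\tau$-term} is a term with exponent in $\tau^\perp$. The space $\A$ is the disjoint union of the strata $O_\tau=\R_{\geq0}\times N_\R/\tau$, where $N_\R/\tau$ means $N_\R/\vspan\tau$. On $O_\tau$ the $\tau$-terms are linear forms and all other terms are $-\infty$. The set $\A_\tau=\bigcup_{\rho\leq\tau}O_\rho$ is open. We fix a monomial $\chi_\tau$ whose exponent is in the relative interior of $\sigma^\vee\cap\tau^\perp$; it is finite exactly on $\A_\tau$. If $0_\tau$ is the origin of $O_\tau$, then $\pi_\tau(z)=z+0_\tau$ defines a map $\A_\tau\to O_\tau$. It is the linear projection on each stratum, and it preserves the values of $\tau$-terms.

For a set $B$ of pairs of polynomials and a set $X\subseteq\A$, put
\[\wt V(B)=\{z\in\A:\wt f(z)=\wt g(z)\text{ for all }(f,g)\in B\},\qquad \EE(X)=\{(f,g):\wt f|_X=\wt g|_X\}.\]
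Each $P_z=\EE(\{z\})$ is prime, so $\EE(X)=\EE(\cl X)$ is radical and $\wt V(E)=\wt V(\sqrt E)$. A \emph{finite tropical basis} of $E$ is a finite $B\subseteq E$ with $\wt V(B)=\wt V(E)$.

We call $X\subseteq\A$ \emph{conic} if it is stable under positive scaling and, in the case $S=\B$, also under changing the coordinate $r$. (When $S=\B$, no function $\wt f$ depends on $r$.) Strata and varieties are conic, as are closures and Boolean combinations of conic sets.

\subsection{Flags of cones}
For a prime $P$ there is a face $\tau_P$ such that the terms that are nonzero modulo $P$ are the $\tau_P$-terms. The other terms generate the \emph{ideal-kernel} $\{f:f\equiv_P0\}$.

A \emph{flag} $\calc_\bullet$ in $O_\tau$ is a chain $\calc_{-1}\leq\calc_0\leq\dots\leq\calc_k$ of polyhedral cones, each a face of the next, with $\dim\calc_i=i+1$. We allow $k=-1$. A \emph{frame} of $\calc_\bullet$ is a list $w_\bullet=(w_0,\dots,w_k)$ with $w_i\in(\calc_i\setminus\calc_{i-1})+\vspan\calc_{i-1}$. Two frames differ by a triangular matrix with positive diagonal. For a linear form $\ell$ we set $\ell(w_\bullet)=(\ell(w_0),\dots,\ell(w_k))$, and we order such vectors lexicographically.

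The prime \emph{defined by} $\calc_\bullet$ is the prime $P$ with $\tau_P=\tau$ such that, for $\tau$-terms, $m\leq_Pm'$ if and only if $\wt m(w_\bullet)\leq\wt m'(w_\bullet)$. Every prime is defined by some flag; see \cite{JM18}, \cite{FM23} and \cite[Section 2]{FM26a}.

Let $L\subseteq O_\tau$ be a polyhedral cone, cut out in $\R\times N_\R/\tau$ by $\ell_1,\dots,\ell_p\leq0$. For a linearly independent list $w_\bullet$ we have
\begin{equation}\label{eq:frame}
w_\bullet\text{ is a frame of a flag in }L\iff \ell_j(w_\bullet)\leq0\text{ for all }j.
\end{equation}
For the forward direction, pass to a frame lying in $L$. For the reverse, take the flag spanned by the vectors $w_0+\varepsilon w_1+\dots+\varepsilon^iw_i$, with $\varepsilon>0$ small.

A cone is \emph{$\Gamma$-admissible} if it has the form $\{z\in O_\tau:\wt m_j(z)\leq\wt m_j'(z)\text{ for all }j\}$ for finitely many $\tau$-terms $m_j,m_j'$. We call it a \emph{neighborhood} of $P$ if it contains a flag defining $P$. By \eqref{eq:frame}, this happens exactly when $\tau=\tau_P$ and $m_j\leq_Pm_j'$ for all $j$.

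\begin{lemma}[{\cite[Lemma 3.7]{FM26a}}]\label{lem:nbhd}
If $P$ is prime and $B\subseteq P$ is finite, then $\wt V(B)$ contains a neighborhood of $P$.
\end{lemma}
\begin{proof}
On $O_{\tau_P}$, impose $\wt m\leq\wt m'$ for all $\tau_P$-terms $m\leq_Pm'$ occurring in $B$. On the resulting cone each nonzero polynomial occurring in $B$ agrees with its $P$-leading terms. So the two members of each pair in $B$ agree there.
\end{proof}

\subsection{Tropical ideals}
Write $f_{\hat u}$ for $f$ with its term of exponent $u$ removed. The \emph{bend relations} of $f$ are the pairs $(f,f_{\hat u})$, and $\Bend(I)$ is the congruence generated by the bend relations of the elements of $I$. We say that $f$ \emph{tropically vanishes} at $x\in N_\R(\sigma)$ if its bend relations hold at $x$. Equivalently, $f(x)=-\infty$ or the maximum is attained twice. The common vanishing locus of $I$ is $V(I)$. If $I_\B\subseteq\B[\Mon]$ is obtained by replacing all nonzero coefficients by $1$, then for any set $I$ of polynomials
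\begin{equation}\label{eq:slices}
\wt V(\Bend I)=\{(r,rx):r>0,\ x\in V(I)\}\cup\big(\{0\}\times V(I_\B)\big).
\end{equation}

An ideal $I$ is \emph{tropical} if it satisfies the elimination axiom: whenever $f,g\in I$ have the same nonzero coefficient at $u$, there is an $h\in I$ with $h\leq f_{\hat u}+g_{\hat u}$, and with equality at each exponent where $f$ and $g$ differ.

We use the following standard facts; see \cite[Section 2.1]{MR18}. The elements of $I$ supported in a given finite set are the vectors of a valuated matroid. A \emph{circuit} is a nonzero element of $I$ of minimal support. It is determined up to a scalar by its support, and each element of $I$ is a sum of circuits. The supports of circuits are the circuits of the \emph{underlying matroid} on $\Mon$, and $I_\B$ is a tropical ideal. Regarding the valuated matroids as $\T$-valued, we see that the $\T$-span $I_\T$ is a tropical ideal of $\T[\Mon]$. It has the same variety as $I$ and, up to scalars, the same circuits.

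\begin{lemma}[{cf.\ \cite[Example 3.2]{FM26a}}]\label{lem:basis}
If $I\subseteq S[\Mon]$ is a tropical ideal, then $\Bend(I)$ has a finite tropical basis.
\end{lemma}
\begin{proof}
By \cite[Theorem 5.9]{MR18}, the variety of a tropical ideal in $\T[x_1,\dots,x_n]$ is cut out by finitely many of its elements. Fix $\tau$. In the elements of $I_\T$ keep only the $\tau$-terms, then invert the $\tau$-terms, and then intersect with the polynomial semiring on a basis of $M\cap\tau^\perp$. Each step preserves the elimination axiom and the part of the variety in $N_\R/\tau$. So finitely many elements of $I_\T$, and hence finitely many circuits of $I$, cut out $V(I)$ in each stratum. The same holds for $I_\B$. Now apply \eqref{eq:slices}.
\end{proof}

\section{Congruences and tangent flags}

\begin{defi}\label{def:tangent}
Let $X\subseteq\A$ be stable under positive scaling. A flag in $O_\tau$ with frame $w_0,\dots,w_k$, where $k\geq0$, is \emph{tangent to $X$} if there are $z_n\in X\cap\A_\tau$ such that $z_n\to w_0$ in $\A$ and
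\[\pi_\tau(z_n)=c_{0,n}w_0+c_{1,n}w_1+\dots+c_{k,n}w_k+o(c_{k,n}),\]
where $c_{0,n}=1$, all $c_{i,n}>0$, and $c_{i+1,n}/c_{i,n}\to0$. The flag with $k=-1$ is tangent to $X$ if $0_\tau\in\cl X$.
\end{defi}

A change of frame multiplies each $c_{i,n}$ by a factor with a positive limit. After rescaling the $z_n$, we see that tangency does not depend on the frame. A flag contained in $X$ is tangent to $X$: choose $w_i\in\calc_i$ and $z_n=\sum n^{-i}w_i$. For any linear form $\ell$, the definition gives
\begin{equation}\label{eq:sign}
\ell(w_\bullet)>0\ \Longrightarrow\ \ell(\pi_\tau(z_n))>0\text{ for all large }n.
\end{equation}

Given an ultrafilter $\calu$ on the set $\A$, we say that a property holds \emph{almost everywhere} (a.e.) if it holds on a member of $\calu$. Put $P_\calu=\{(f,g):\wt f=\wt g\text{ a.e.}\}$. This is the congruence-kernel of a map to an ultrapower of $\T$, so it is prime. The unique stratum belonging to $\calu$ is the one indexed by $\tau_{P_\calu}$. Every neighborhood of $P_\calu$ belongs to $\calu$, since its finitely many defining inequalities hold a.e.

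Call a nonempty family of sets \emph{directed} if the intersection of any two members contains a member. The goal of this section is the following theorem, from which Theorem~\ref{thm:main} will follow.

\begin{theorem}\label{thm:tangent}
Let $\frakX$ be a directed family of conic sets and let $P$ be a prime congruence on $S[\Mon]$. The following are equivalent.
\begin{enumerate}
\item $\EE(X)\subseteq P$ for every $X\in\frakX$.
\item $P_\calu\subseteq P$ for some ultrafilter $\calu\supseteq\frakX$.
\item $P$ is defined by a flag that is tangent to every $X\in\frakX$.
\end{enumerate}
\end{theorem}

The plan is to project $\calu$ to the stratum of $P$, take the frame of the projection, and show that an initial segment of this frame defines $P$. The frame comes from the ultrafilter form of the construction in \cite{CM15}.

\begin{lemma}\label{lem:frenet}
Let $\calu$ be an ultrafilter and let $p$ be an a.e.\ defined map to a Euclidean space $W$. There are orthonormal vectors $w_0,\dots,w_l$, with $l\geq-1$, and functions $c_i$ such that $p=\sum c_iw_i$ and $c_i>0$ a.e., and $\lim_\calu c_{i+1}/c_i=0$.
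\end{lemma}
\begin{proof}
If $p=0$ a.e., take $l=-1$. Otherwise let $w_0=\lim_\calu p/\|p\|$, which exists because the sphere is compact, and let $c_0=p\cdot w_0$. Then $c_0>0$ a.e.\ and $\|p-c_0w_0\|/c_0\to0$. Apply induction on the dimension to $p-c_0w_0\in w_0^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangent}]
Let $\tau=\tau_P$.

$(1)\Rightarrow(2)$. For $f>_Pg$, let $D(f,g)=\{z:\wt f(z)>\wt g(z)\}$. This set meets every $X\in\frakX$, since otherwise $(f+g,g)\in\EE(X)\subseteq P$. If also $f'>_Pg'$, then $ff'>_Pfg'+f'g$ by cancellativity, and
\[D(f,g)\cap D(f',g')=D(ff',\,fg'+f'g).\]
So some ultrafilter $\calu$ contains $\frakX$ and all the sets $D(f,g)$. A pair outside $P$ is then outside $P_\calu$.

$(2)\Rightarrow(3)$. Since $P_\calu\subseteq P$, we have
\begin{equation}\label{eq:strict}
f<_Pg\ \Longrightarrow\ \wt f<\wt g\text{ a.e.}
\end{equation}
Applying this to $0<_P\chi_\tau$ gives $\A_\tau\in\calu$. If $S\neq\B$, let $W=\R\times N_\R/\tau$. If $S=\B$, let $W=\{0\}\times N_\R/\tau$ and replace $\calu$ by its image under $(r,x)\mapsto(0,x)$, which preserves (2). The forms $\wt m-\wt m'$, for $\tau$-terms $m$ and $m'$, make up a group $\Lambda\cong\Gamma\times(M\cap\tau^\perp)$, and in both cases $\Lambda$ spans $W^*$. By cancellativity, $P$ induces a translation-invariant total preorder $\leq_P$ on $\Lambda$.

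Apply Lemma~\ref{lem:frenet} to $p=\pi_\tau$. For a linear form $\ell$, put $\theta(\ell)=(\ell(w_0),\dots,\ell(w_l))$. Almost everywhere, $\ell\circ\pi_\tau$ has the same sign as $\theta(\ell)$. So, for $\ell\in\Lambda$,
\begin{equation}\label{eq:theta}
\theta(\ell)\leq0\ \Longrightarrow\ \ell\leq_P0 .
\end{equation}
Let $H=\{\ell\in\Lambda:\ell\equiv_P0\}$, and let $\Lambda_j$ be the group of forms in $\Lambda$ that vanish at $w_0,\dots,w_j$. Choose the largest $k\in\{-1,\dots,l\}$ with $H\subseteq\Lambda_k$.

We claim that $H=\Lambda_k$. If $k=l$, this follows from \eqref{eq:theta}. If $k<l$, there is an $h\in H$ with $h(w_{k+1})>0$. For $\ell\in\Lambda_k$ and large $n$ we have $\theta(\pm\ell-nh)\leq0$. Hence $\pm\ell\leq_P0$, proving the claim.

By the claim and \eqref{eq:theta}, the $P$-sign of each $\ell\in\Lambda$ is the sign of $(\ell(w_0),\dots,\ell(w_k))$. The coordinate $r$ is nonnegative on $O_\tau$, so $\theta(r)\geq0$. By \eqref{eq:frame}, $w_0,\dots,w_k$ is a frame of a flag in $O_\tau$, and this flag defines $P$.

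It remains to prove tangency to a given $X\in\frakX$. Let $u\in\Mon\setminus\tau^\perp$. For all $\tau$-terms $m,m'$ we have $\chi^um'\equiv_P0<_Pm$. So \eqref{eq:strict} shows that, for each $\ell\in\Lambda$,
\begin{equation}\label{eq:boundary}
\wt{\chi^u}(z)<\ell(\pi_\tau(z))\quad\text{a.e.}
\end{equation}
Suppose first that $l=-1$. Taking $\ell=0$, we find a $z\in X\cap\A_\tau$ with $\pi_\tau(z)=0_\tau$ and with $\wt{\chi^u}(z)<0$ for each $u\notin\tau^\perp$ in a finite generating set of $\Mon$. Then $nz\to0_\tau$, as required.

Now suppose that $l\geq0$. By \eqref{eq:boundary}, $\lim_\calu\wt{\chi^u}(z)/c_0(z)\leq\ell(w_0)$ for every $\ell\in\Lambda$. Since $\Lambda$ is a group spanning $W^*$, this limit is $-\infty$. Also $\pi_\tau(z)/c_0(z)\to w_0$. Together these say that $z/c_0(z)\to w_0$ in $\A$ along $\calu$. As $X\in\calu$, we can choose a sequence in $X\cap\A_\tau$ on which the expansion of Lemma~\ref{lem:frenet} holds, with $z/c_0(z)\to w_0$ and all $c_{i+1}/c_i\to0$. For $k\geq0$, the rescaled points $z/c_0(z)$ satisfy Definition~\ref{def:tangent}. For $k=-1$, note that $w_0\in\cl X$, so $0_\tau=\lim w_0/n\in\cl X$.

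$(3)\Rightarrow(1)$. If $k=-1$, then $P=P_{0_\tau}\supseteq\EE(\cl X)=\EE(X)$. Otherwise take $z_n\in X$ as in Definition~\ref{def:tangent}. Suppose that $f>_Pg$, and let $m$ be a $P$-leading term of $f$. It is a $\tau$-term, so $\wt m(z_n)$ has a finite limit. Let $m'$ be a term of $g$. If $m'$ is a $\tau$-term, then $\wt m(z_n)>\wt m'(z_n)$ for large $n$ by \eqref{eq:sign}. If not, then $\wt m'(z_n)\to-\infty$. Thus $\wt f(z_n)>\wt g(z_n)$ for large $n$, and $(f,g)\notin\EE(X)$.
\end{proof}

\begin{coro}\label{coro:closure}
If $X$ is conic, then $\wt V(\EE(X))=\cl X$. In particular, every closed conic set is the variety of a congruence with enough points.
\end{coro}
\begin{proof}
Continuity gives one inclusion. For the other, let $z\in O_\tau$ satisfy $\EE(X)\subseteq P_z$. We use the notation of the previous proof, and we may assume that $z\in W$ because $\cl X$ is conic. That proof gives a flag in $W$ that is tangent to $X$ and defines $P_z$. If $k=-1$, then all of $\Lambda$ vanishes at $z$, so $z=0_\tau\in\cl X$. If $k\geq0$, each form in $\Lambda$ that is positive at $w_0$ is positive at $z$. The positive multiples of elements of $\Lambda$ are dense in $W^*$, so $z\in\R_{>0}w_0\subseteq\cl X$.
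\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Apply Theorem~\ref{thm:tangent} to $\{\wt V(E)\}$. Since $\EE(\wt V(E))$ is radical, it lies in the same primes as $E$ if and only if it equals $\sqrt E$.

(2) If $E\subseteq P$ and $B\subseteq E$ is finite, then $\wt V(B)$ contains a flag defining $P$ by Lemma~\ref{lem:nbhd}, so $\EE(\wt V(B))\subseteq P$. Conversely, $B\subseteq\EE(\wt V(B))$. Now apply Theorem~\ref{thm:tangent} to the family of all $\wt V(B)$.

(3) The forward direction is Lemma~\ref{lem:nbhd}. If $E$ has no finite tropical basis, then the sets $\wt V(B)\setminus\wt V(E)$ are nonempty and directed, so they belong to an ultrafilter $\calu$. We have $E\subseteq P_\calu$. Every neighborhood of $P_\calu$ belongs to $\calu$, so none is contained in $\wt V(E)$.
\end{proof}

Parts (1) and (3) show that a congruence with a finite tropical basis has enough points, which is \cite[Corollary 4.3]{FM26a}. We next compare tangent flags with contained flags. For the torus, the following lemma is a form of \cite[Theorem 3.3]{CM15}; see also \cite[Lemma 5.6]{FM26a}.

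\begin{lemma}\label{lem:cone}
Suppose that $P$ is defined by a flag in $O_\tau$ that is tangent to a polyhedral cone $L\subseteq O_\rho$. Then $\rho\leq\tau$, and $\pi_\tau(L)$ lies in $\cl L$ and contains a flag defining $P$. If $L$ is $\Gamma$-admissible, then $\pi_\tau(L)$ is a neighborhood of $P$.
\end{lemma}
\begin{proof}
Tangency gives $0_\tau\in\cl L$, so $\rho\leq\tau$ because $\A_\tau$ is open. Since $\cl L$ is closed under addition, $\pi_\tau(L)=L+0_\tau\subseteq\cl L$. By \eqref{eq:sign}, any form $\ell$ that is nonpositive on the polyhedral cone $\pi_\tau(L)$ has $\ell(w_\bullet)\leq0$. So \eqref{eq:frame} gives the required flag. Finally, Fourier--Motzkin elimination preserves $\Gamma$-admissibility, because the eliminated variables have integer coefficients.
\end{proof}

\begin{coro}\label{coro:polyhedral}
Suppose that $\wt V(E)$ is a finite union of polyhedral cones in strata, not necessarily rational. The primes over $E$ are exactly those defined by flags contained in $\wt V(E)$ if and only if $E$ has enough points.
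\end{coro}
\begin{proof}
A flag tangent to a finite union is tangent to one of its members. Since $\wt V(E)$ is closed, Lemma~\ref{lem:cone} shows that tangent flags and contained flags define the same primes. Apply Theorem~\ref{thm:main}(1).
\end{proof}

\begin{example}\label{ex:disc}
Let $S=\T$, $\Mon=\Z^2$ and $X=\{(r,x_1,x_2)\in\A:x_1^2+x_2^2\leq r^2\}$. The congruence $E=\EE(X)$ has variety $X$. The points $(1,\cos\frac1n,\sin\frac1n)$ show that a flag with frame $(1,1,0),(0,0,1),(0,-1,0)$ is tangent to $X$, so its prime $P$ contains $E$.

No flag in $X$ defines $P$. Otherwise, choose a frame $w'_\bullet$ of that flag lying in $X$. As in Corollary~\ref{coro:closure}, $w_0'$ is a positive multiple of $(1,1,0)$. The forms $r-x_1$ and $x_2-n(r-x_1)$, for $n\in\N$, vanish at $w_0'$ and are $P$-positive. So $w_1'$ exists and they are all nonnegative at $w_1'$, which forces $r=x_1$ there. But the only such points of $X$ are multiples of $w_0'$. \exEnd
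\end{example}

\section{The Nullstellensatz for tropical ideals}

In this section we prove Theorems~\ref{thm:null} and~\ref{thm:bend}. Fix a tropical ideal $I\subseteq S[\Mon]$, and write $f\preceq g$ if $(f+g,g)\in\Bend(I)$. This preorder extends $\leq$ and respects sums and products. We have $f\preceq g$ if and only if $m\preceq g$ for each term $m$ of $f$.

The idea is as follows. By \eqref{eq:rad}, an inequality $m\leq b$ that holds modulo all primes over $\Bend(I)$ gives $me\preceq be$ for some $e$. Over a ring, one would now use a determinant to obtain an equation of integral dependence for $m$. We replace the determinant by a count of matroid ranks.

We begin by describing $\preceq$. The description is close to the comparison of bend congruences with valuated matroids in \cite{MR20}.

\begin{lemma}\label{lem:order}
Let $m$ be a term and $h$ a polynomial. Then $m\preceq h$ if and only if either $m\leq h$, or $m$ is a term of a circuit $C$ with $C\leq m+h$.
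\end{lemma}
\begin{proof}
Write $m\lhd h$ for the stated alternative. Since elements of $I$ are sums of circuits, we may allow any $C\in I$ in it. A bend relation of $C$ shows that $m\lhd h$ implies $m\preceq h$.

Consider the pairs $(h,h+\mu)$, where $\mu$ is the term of exponent $u$ of some $g\in I$ with $g_{\hat u}\leq h$. They lie in $\Bend(I)$, include the bend relations, and are stable under adding polynomials and multiplying by terms. So they generate $\Bend(I)$ as an equivalence relation. Since $m\lhd m+h$ always holds, it suffices to show that $m\lhd h$ and $m\lhd h+\mu$ are equivalent for each such pair.

One direction is clear. Suppose that $m\lhd h+\mu$ and $m\not\leq h$. If $m=\lambda\mu$ with $\lambda\leq1$, then $\lambda g$ shows that $m\lhd h$. Otherwise $m$ is a term of some $C\in I$ with $C\leq m+h+\mu$. We are done unless $C$ has a term $\lambda\mu\neq m$ with $\lambda\leq1$. In that case, eliminate $u$ from $C$ and $\lambda g$. The result is at most $m+h$. It has $m$ as a term, because $\lambda g_{\hat u}\leq h$ and $m\not\leq h$.
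\end{proof}

We record three consequences.
\begin{enumerate}
\item[(a)] If $m\preceq h+\lambda m$ for a scalar $\lambda<1$, then $m\preceq h$.
\item[(b)] Suppose that $m_n\preceq h_n$, that all supports lie in one finite set, and that $m_n\to m\neq0$ and $h_n\to h$ coefficientwise. Then $m\preceq h$.
\item[(c)] The preorder defined by $I_\T$ restricts to $\preceq$ on $S[\Mon]$.
\end{enumerate}
Statement (a) is immediate from the lemma. For (b), only finitely many circuits can occur up to scalars. So, on a subsequence, either $m_n\leq h_n$ throughout or a single circuit serves, and we pass to the limit. For (c), a circuit of $I_\T$ with one term in $S[\Mon]$ belongs to $I$.

Call a finite family of terms $(m_y)_{y\in D}$ \emph{generic} if its members are distinct and no circuit has two of them as terms. Different members may have the same exponent. Call an index $y$ \emph{redundant} if $m_y\preceq\sum_{y'\neq y}m_{y'}$. The next lemma is a variant of the invariance of Hilbert functions under passage to initial ideals \cite[Corollary 3.6]{MR18}.

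\begin{lemma}\label{lem:count}
In a generic family, the number of non-redundant indices is the rank of the set of exponents in the underlying matroid of $I$.
\end{lemma}
\begin{proof}
For $K\subseteq D$ write $h_K=\sum_{y\in K}m_y$. Choose a minimal $K$ with $h_D\preceq h_K$. By minimality, the exponents indexed by $K$ are distinct. They are also independent. Indeed, a circuit supported on them could be scaled to be at most $h_K$ and to have some $m_y$ as a term, and then $y$ could be removed from $K$. By Lemma~\ref{lem:order} they span all the other exponents. So $|K|$ is the rank.

Each $y\notin K$ is redundant. Moreover, Lemma~\ref{lem:order} and genericity give $m_y\preceq\lambda h_K$ for some $\lambda<1$, and we may use one $\lambda$ for all $y\notin K$. If some $y\in K$ were redundant, we would get $m_y\preceq h_{K\setminus\{y\}}+\lambda m_y$. By (a), this contradicts the minimality of $K$.
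\end{proof}

\begin{prop}\label{prop:det}
Let $S=\T$, let $m$ be a term, and let $b,e$ be polynomials with $me\preceq be$. For each term $e_1$ of $e$ there is a $d\geq1$ such that
\[m^de_1\preceq b(m+b)^{d-1}e_1 .\]
\end{prop}
\begin{proof}
Let $e_1,\dots,e_q$ be the terms of $e$, and let $b_1,\dots,b_s$ be those of $b$. Put $Y=\N^{s+1}\times\{1,\dots,q\}$, and let $Y_d$ consist of the $(\alpha,k)\in Y$ with $\alpha_0+\dots+\alpha_s=d$. Weights $(\omega,\eta)\in\R^{s+1}\times\R^q$ define terms
\[\phi(\alpha,k)=t^{\,\omega\cdot\alpha+\eta_k}\,m^{\alpha_0}b_1^{\alpha_1}\cdots b_s^{\alpha_s}\,e_k .\]
Distinct elements of $Y$ give distinct linear forms $\omega\cdot\alpha+\eta_k$, and there are only countably many circuits up to scalars. So, for weights outside countably many affine hyperplanes, all the families $(\phi(y))_{y\in Y_d}$ are generic. For each $n\geq1$ choose such weights with
\[-\tfrac1n<\omega_0<0,\qquad 0<\omega_i<\tfrac1n\ \ (i\geq1),\qquad|\eta_1|<\tfrac1n,\qquad\eta_k<-n\ \ (k\geq2),\]
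and call the resulting map $\phi_n$. Let $R_n\subseteq Y$ be the union over $d$ of the sets of redundant indices of $(\phi_n(y))_{y\in Y_d}$.

\emph{Claim 1: after passing to a subsequence, all the $R_n$ are equal.} This is the usual finiteness argument for initial ideals; compare \cite{Mac01}. Multiplying a relation by $t^{\omega_0}m$ or by $t^{\omega_i}b_i$ shows that $R_n$ is stable under adding $\N^{s+1}$. By Lemma~\ref{lem:count}, $|R_n\cap Y_d|$ does not depend on $n$. A diagonal argument gives a subsequence on which each $R_n\cap Y_d$ is eventually constant. The limit $R$ is stable under adding $\N^{s+1}$, so by Dickson's lemma it is generated by finitely many elements. Hence $R\subseteq R_n$ for all large $n$. The two sets have the same size in each degree, so they are equal.

\emph{Claim 2: $y_d=((d,0,\dots,0),1)$ lies in $R$ for some $d\geq1$.} Fix one $n$ with $R_n=R$. For its weights, choose $d\geq1$ with $d\omega_0+\eta_1\leq\min_k\eta_k$. Iterating the hypothesis gives $m^de\preceq b^de$. Therefore
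\[\phi_n(y_d)=t^{d\omega_0+\eta_1}m^de_1\ \preceq\ t^{d\omega_0+\eta_1}b^de\ \leq\sum_{(\alpha,k)\in Y_d,\ \alpha_0=0}\phi_n(\alpha,k),\]
which proves the claim.

Keep this $d$ fixed. By the two claims, $\phi_n(y_d)\preceq\sum_{y\in Y_d\setminus\{y_d\}}\phi_n(y)$ for infinitely many $n$. As $n\to\infty$, the left side tends to $m^de_1$. On the right, the terms with $k\geq2$ tend to the zero polynomial, and the sum of the others tends to $b(m+b)^{d-1}e_1$. Now apply (b).
\end{proof}

\begin{coro}\label{coro:term}
Let $S$ be arbitrary. Let $m$ be a term and let $a\in S[\Mon]$ satisfy $m(x)\leq a(x)$ for all $x\in V(I)$. Then $m^n\preceq a(m+a)^{n-1}$ for all large $n$.
\end{coro}
\begin{proof}
By (c) we may assume that $S=\T$. Put $b=a+t^{-1}m$, so that $m+b=m+a$. We have $\wt m\leq\wt b$ on $\wt V(\Bend I)$. Where $r>0$ this is the hypothesis, and where $r=0$ the terms $m$ and $t^{-1}m$ have the same value.

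By Lemma~\ref{lem:basis} and Theorem~\ref{thm:main}, $\Bend(I)$ has enough points. So $(m+b,b)\in\sqrt{\Bend(I)}$, and \eqref{eq:rad} gives $me\preceq be$ for some $k\geq0$ and some $e\geq m^k$. Thus $e$ has a term that is a scalar multiple of $m^k$. Apply Proposition~\ref{prop:det} to that term. With $n=d+k$, we get
\[m^n\preceq b(m+a)^{n-1}\leq a(m+a)^{n-1}+t^{-1}m^n .\]
By (a) the last summand can be dropped. Multiplying by powers of $m$ gives all larger $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
(1) Let $h=f+g$; we may assume that $h\neq0$. Suppose that $(h^nf,h^ng)\in\Bend(I)$ and $x\in V(I)$. Either $h(x)$ is finite and can be cancelled, or $f(x)=g(x)=-\infty$. In both cases $f(x)=g(x)$.

Conversely, suppose that $f$ and $g$ agree on $V(I)$, and let $m_1,\dots,m_s$ be the terms of $h$. By Corollary~\ref{coro:term} there is a $d$ with $m_i^d\preceq fh^{d-1}$ and $m_i^d\preceq gh^{d-1}$ for all $i$. In a product of $sd$ of the $m_i$, some factor occurs at least $d$ times. So $h^{sd}\preceq fh^{sd-1}\leq h^{sd}$, and likewise for $g$. Take $n=sd-1$.

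(2) If $f$ does not vanish at $x$, then it has a unique largest term $m$ at $x$, and $m(x)$ is finite. Then $m^n$ is the unique largest term of $f^n$ at $x$. This proves one direction.

Conversely, suppose that $f\neq0$ vanishes on $V(I)$. Let $m_1,\dots,m_s$ be its terms and $u_1,\dots,u_s$ their exponents. On $V(I)$ we have $m_i(x)\leq f_{\hat u_i}(x)$, so Corollary~\ref{coro:term} gives a $d$ with
\begin{equation}\label{eq:each}
m_i^d\preceq f_{\hat u_i}f^{d-1}\quad\text{for all }i.
\end{equation}
Let $n=sd$ and let $\mu$ be a term of $f^n$. Fix a Euclidean norm on $M_\R$. Among the expressions $\mu=\prod m_j^{\alpha_j}$ with $\sum\alpha_j=n$, choose one that maximizes $\sum\alpha_j\|u_j\|^2$. Some $\alpha_i$ is at least $d$, so we can write $\mu=m_i^d\nu$ with $\nu\leq f^{n-d}$.

We claim that $m_i^d\not\leq f_{\hat u_i}f^{d-1}$. Otherwise $m_i^d\leq\prod m_j^{\beta_j}$, where $\sum\beta_j=d$ and $\beta_i<d$. Then $\sum\beta_ju_j=du_i$, so $\sum\beta_j\|u_j\|^2>d\|u_i\|^2$ by strict convexity. Also $\mu\leq\nu\prod m_j^{\beta_j}\leq f^n$, which forces $\mu=\nu\prod m_j^{\beta_j}$. This contradicts the choice of $\alpha$.

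By \eqref{eq:each} and Lemma~\ref{lem:order}, $m_i^d$ is therefore a term of a circuit $C\leq f^d$. So $\nu C\in I$ and $\mu\leq\nu C\leq f^n$. Summing these elements of $I$ over all terms $\mu$ of $f^n$ gives $f^n\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bend}]
The set $X=c(V(I))$ is closed and conic; when $S=\B$, it is $\R_{\geq0}\times V(I)$. It lies in $\wt V(\Bend I)$ by \eqref{eq:slices}. Theorem~\ref{thm:null}(1) and \eqref{eq:rad} give $\EE(X)\subseteq\sqrt{\Bend(I)}$. By Corollary~\ref{coro:closure},
\[\wt V(\Bend I)\subseteq\wt V(\EE(X))=X.\]
The description of the primes now follows from Lemma~\ref{lem:basis} and Theorem~\ref{thm:main}.
\end{proof}

In particular, $S[\Mon]/\sqrt{\Bend(I)}$ is the semiring of polynomial functions on $V(I)$ for every tropical ideal $I$. Our argument gives no explicit bound for the exponents in Theorem~\ref{thm:null}. The following example shows that neither part holds for general ideals or congruences, even finitely generated ones.

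\begin{example}
The polynomial $1+x^2$ vanishes on the variety of the ideal of $\T[x]$ generated by $1+x$. No power of it lies in that ideal, because every nonzero multiple of $1+x$ has two consecutive exponents.

Now let $E$ be the congruence on $\T[x,y,z]$ generated by $\big((1+x)y,(1+x)z\big)$. Then $y$ and $z$ agree on $\wt V(E)$. Identifying all polynomials that involve $x$, and nothing else, gives a congruence containing $E$. So $\big((y+z)^ny,(y+z)^nz\big)\notin E$ for every $n$. \exEnd
\end{example}

\section{Minimal primes over a congruence}

Theorem~\ref{thm:tangent} places a prime of the form $P_\calu$ below any given prime, and the stratum of $P_\calu$ can be read from $\calu$. This is what lets us locate the minimal primes.

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Assume (2), and let $P$ be minimal over $E$. For each finite $B\subseteq E$,
\[\EE\big(\wt V(B)\setminus O_\tau\big)\subseteq\EE\big(\wt V(B')\big)\subseteq P,\]
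where the second inclusion was shown in the proof of Theorem~\ref{thm:main}(2). The sets $\wt V(B)\setminus O_\tau$ are directed. By Theorem~\ref{thm:tangent} they belong to an ultrafilter $\calu$ with $P_\calu\subseteq P$. Then $E\subseteq P_\calu$, so $P=P_\calu$. Since $O_\tau\notin\calu$, we have $\tau_P\neq\tau$.

Now assume that (2) fails for $B$, and put $Z=\cl(\wt V(B)\setminus O_\tau)$. The sets $\wt V(B')\setminus Z$ are nonempty and directed, so they belong to an ultrafilter $\calu$. We have $E\subseteq P_\calu$; choose $Q\subseteq P_\calu$ minimal over $E$. By Lemma~\ref{lem:nbhd}, $Q$ has a neighborhood $L\subseteq\wt V(B)$. By Theorem~\ref{thm:tangent}, $\EE(L)\subseteq Q\subseteq P_\calu$, and so $P_\calu$ is defined by a flag tangent to $L$. Lemma~\ref{lem:cone} shows that $\cl L$ contains a neighborhood of $P_\calu$. Thus $\cl L\in\calu$. If $\tau_Q\neq\tau$, then $\cl L\subseteq Z$, contradicting $Z\notin\calu$. So (1) fails.

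Finally, suppose that $E$ has enough points, and put $X=\wt V(E)$. If $X\setminus O_\tau$ is dense in $X$, then $\EE(X\setminus O_\tau)=\sqrt E$. The argument of the first paragraph, applied to the single set $X\setminus O_\tau$, gives (1).

If it is not dense, pick $z\in X\setminus\cl(X\setminus O_\tau)$ and a prime $Q\subseteq P_z$ minimal over $E$. Since $\EE(X)\subseteq Q$, Theorem~\ref{thm:tangent} and minimality give $Q=P_\calu$ with $X\in\calu$. If $\tau_Q\neq\tau$, then $X\setminus O_\tau\in\calu$. Hence $\EE(X\setminus O_\tau)\subseteq Q\subseteq P_z$, contradicting Corollary~\ref{coro:closure}. So (1) fails.
\end{proof}

\begin{coro}\label{coro:dense}
Suppose that $E$ has enough points, and let $X=\wt V(E)$.
\begin{enumerate}
\item All primes minimal over $E$ have trivial ideal-kernel if and only if $X\cap O_0$ is dense in $X$.
\item $S[\Mon]/\sqrt E$ is cancellative if and only if $X\cap O_\tau$ is dense in $X$ for some $\tau$.
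\end{enumerate}
\end{coro}
\begin{proof}
If $X$ is empty, then $\sqrt E$ is improper and all the conditions hold vacuously. Assume that $X\neq\emptyset$.

(1) If $X\cap O_0$ is dense, apply Theorem~\ref{thm:min} to each $\tau\neq0$. If not, some nonempty open subset $G$ of $X$ misses $O_0$. Choose a minimal $\tau$ such that $G$ meets $O_\tau$. Then $\tau\neq0$, and $G\cap\A_\tau$ is a nonempty open subset of $X$ contained in $O_\tau$. By Theorem~\ref{thm:min}, some minimal prime $P$ has $\tau_P=\tau$.

(2) The quotient is the semiring of functions $\wt f|_X$. On a single stratum each $\wt f$ is either finite everywhere or identically $-\infty$, so density implies cancellativity. Conversely, choose a minimal $\tau$ such that $X$ meets $O_\tau$. On $X$, the monomial $\chi_\tau$ is finite exactly along $X\cap O_\tau$. So $(f,g)\in\EE(X\cap O_\tau)$ implies $(\chi_\tau f,\chi_\tau g)\in\EE(X)$. Cancelling $\chi_\tau$ gives $\EE(X\cap O_\tau)=\EE(X)$, and Corollary~\ref{coro:closure} gives density.
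\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:conj}]
Let $X=\wt V(\Bend I)$. By Theorem~\ref{thm:bend}, the open subset of $X$ where $r>0$ is dense. It is homeomorphic to $\R_{>0}\times V(I)$, compatibly with the strata. So $X\cap O_0$ is dense in $X$ if and only if $V(I)\cap N_\R$ is dense in $V(I)$. Since $\Bend(I)$ has enough points, the first two assertions follow from Corollary~\ref{coro:dense}.

Suppose that $I$ is saturated. A circuit $C\leq\chi^u(m+h)$ is divisible by $\chi^u$, and the quotient lies in $I$. So Lemma~\ref{lem:order} shows that monomials can be cancelled modulo $\Bend(I)$. Let $(f,g)\in\EE(X\cap O_0)$. Then $\chi_0f$ and $\chi_0g$ agree on $V(I)$, because $\chi_0$ is $-\infty$ off $O_0$. Apply Theorem~\ref{thm:null}(1) to this pair and cancel the power of $\chi_0$. We obtain $(f,g)\in\sqrt{\Bend(I)}=\EE(X)$. By Corollary~\ref{coro:closure}, $X\cap O_0$ is dense in $X$.
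\end{proof}

Without enough points, the finite subsets in Theorem~\ref{thm:min}(2) cannot be replaced by $E$.

\begin{example}
On $\T[x,y]$, let $X$ be the set of points of $\A$ whose $x$-coordinate is $0_\R$. Let $Q$ be the prime defined by the frame $(1,0,-\infty),(0,1,-\infty)$, and put $E=\EE(X)\cap Q$. This radical congruence contains $(x+1,x)$ and all $(x+t^a,t^a)$ with $a>0$. So $\wt V(E)=X$, and $X\cap O_0$ is dense in $X$. However, $(xy,y)\in E$, while $(y,0)\notin E$ and $(x,1)\notin Q$. Thus the quotient by $E$ is not cancellative, and no prime between $E$ and $Q$ has trivial ideal-kernel. \exEnd
\end{example}

\end{document}
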